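# Whitehead's principle and the homotopy theories of cubical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ∞-categories presented by cubical models of homotopy type theory in which every monomorphism is a cofibration. In De Morgan and Kleene cubical sets, we construct an object that is $n$-connected for all $n$ but not contractible. These models therefore refute Whitehead's principle, even over classical set theory, and no family of left Quillen functors to simplicial sets detects their weak equivalences. In contrast, Boolean cubical sets and cartesian cubical sets, with or without a reversal, present presheaf ∞-toposes. For cartesian cubical sets, the site is an ordinary category of finite permutation groups.

## 1 Introduction

Cubical interpretations of homotopy type theory [CCHM18; ABCHFL21] come with Quillen model structures whose fibrations are the uniform box-filling fibrations [GS17; Sat17; CMS20; Awo23]. To know what a theorem of type theory means in such a model, one needs to know which ∞-category the model structure presents. This problem is posed in [CS25a, §1] and [ACCRS26, §1.4].

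Work on it has concentrated on comparisons with spaces. Cubical sets with one connection present spaces [CS25a], as do cartesian cubical sets with a stronger, equivariant notion of fibration [ACCRS26]. The original cartesian and De Morgan model structures do not [Sat18; Coq18]. The obstruction is that the quotient of a cube by a group of symmetries can fail to be contractible. Cavallo and Sattler derive a Boolean instance of it from their saturation theorem [CS25b, §4.2]: exponentiation by such a quotient preserves enough colimits to preserve trivial cofibrations.

This obstruction does not say what the models present instead. One might hope that it is the only one, so that weak equivalences are detected by fixed points of finite groups, as in equivariant homotopy theory. We prove this for the Eilenberg–Zilber cube categories with diagonals, and thereby identify their homotopy theories. For the De Morgan cubes, we show that no collection of colimit-preserving invariants valued in spaces is sufficient.

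### 1.1 Results

We work in classical set theory and take all monomorphisms as cofibrations. Write $\mathrm{cSet}_\infty$ for the ∞-category presented by the model structure (Proposition 2.1.2). Our main result is the following.

**Theorem 3.6.2.** *For the De Morgan and the Kleene cubes, there are pointed objects $C_0,C_1,\ldots$ of $\mathrm{cSet}_\infty$ such that $C_n\simeq\Sigma C_{n+1}$ for all $n$ and $C_0$ is not contractible.*

Thus the associated models of type theory contain a non-contractible closed type whose truncations are all contractible (Corollary 3.6.3). This contradicts *Whitehead's principle* [UF13, §8.8]. Moreover, every colimit-preserving functor to a hypercomplete ∞-topos inverts $C_0\to1$ (Corollary 3.6.4). In particular, $\mathrm{cSet}_\infty$ is not an ∞-category of presheaves, nor an ∞-topos with enough points.

For three other cube categories the answer is positive.

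**Theorem 4.1.4.** *For the cartesian cubes, the cartesian cubes with reversal, and the Boolean cubes, $\mathrm{cSet}_\infty$ is the ∞-topos of presheaves on its full subcategory of orbits.*

An *orbit* is a suitable quotient of a retract of a cube by a finite group (Definition 4.1.1). In the cartesian case the orbits form an ordinary category $\mathbf{Perm}$. Its objects are the finite permutation groups $(S,G)$ with $S^G=\emptyset$. A morphism $(S,G)\to(T,H)$ is a $G$-invariant $H$-orbit of partial functions from $T$ to $S$.

**Theorem 4.2.2.** *The model structure on cartesian cubical sets is connected by a zigzag of Quillen equivalences to the projective model structure on simplicial presheaves over $\mathbf{Perm}$.*

### 1.2 Intuition

Over an Eilenberg–Zilber category, a presheaf is built by attaching quotients of representables along boundaries of lower dimension. Fixed point functors preserve these attachments, and Theorem 4.1.4 follows by induction on dimension.

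A De Morgan cube, on the other hand, can have an infinite descending chain of subobjects. So we can have a cubical set $W_0$ that is the union of two subobjects, whose intersection $W_1$ is again a union of two subobjects, and so on forever. Each step is a homotopy pushout. Hence the map to $W_0$ from the homotopy colimit of all the pieces has an infinite suspension as its cofibre. The difficulty is to find an example where this cofibre is nontrivial, since no colimit-preserving functor to spaces can tell.

We use an invariant valued in sheaves on a space $\mathsf T$ for which Whitehead's principle is known to fail [DHI04]. It is built from germs of cubes along infinite chains of faces. The faces come from a tree of self-maps of a figure eight, and winding numbers distinguish them up to homotopy.

## 2 Homotopy invariants from saturation

### 2.1 Preliminaries

**Definition 2.1.1.** A *cube category* $\square$ is, in this article, the Lawvere theory of one of the following (see [BM17]):

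- (a) sets with two constants $0,1$ (the *cartesian* cubes);
- (b) the same, with an involution exchanging $0$ and $1$ (*cartesian with reversal*);
- (c) Boolean algebras, Kleene algebras, or De Morgan algebras.

Its objects are the powers $I^n$ of an interval $I$. In case (c) there is a *connection* $\wedge\colon I^2\to I$.

Write $\mathrm{cSet}=\mathrm{PSh}(\square)$, and $\overline\square$ for the idempotent completion of $\square$. We freely regard cubical sets as presheaves on $\overline\square$, and write $xf$ for the action of a map $f$ on an element $x$. Since $\overline\square$ has finite products, both evaluation at and exponentiation by an object of $\overline\square$ preserve all limits and colimits.

A monomorphism $A\rightarrowtail B$ and a map $r\colon B\to I$ determine an *open box*
$$B\sqcup_A(A\times I)\rightarrowtail B\times I,$$
where $B$ is embedded as the graph of $r$.

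**Proposition 2.1.2** ([Sat17; CMS20; Awo23]). *There is a combinatorial model structure on $\mathrm{cSet}$ whose cofibrations are the monomorphisms and whose trivial cofibrations form the least saturated class containing the open boxes.* ∎

Its fibrations are the maps admitting a uniform fibration structure, with the subobject classifier as cofibration classifier. In case (c) it makes no difference to allow only $r=0,1$, and the corresponding model of type theory is an instance of [OP18; LOPS18].

We write $\mathrm{cSet}_\infty$ for the localization at the weak equivalences and $\mathrm{Map}$ for its mapping spaces. By a *directed union* we mean the colimit of a directed diagram of monomorphisms. We use the standard theory of ∞-toposes [Lur09].

### 2.2 Probes

**Lemma 2.2.1.** *Let $\mathcal X$ be a cocomplete ∞-category. Suppose that $\Psi\colon\mathrm{cSet}\to\mathcal X$ preserves the initial object, directed unions, and pushouts along monomorphisms, and that it inverts all projections $B\times I\to B$. Then $\Psi$ inverts weak equivalences, and the induced functor $\mathrm{cSet}_\infty\to\mathcal X$ preserves colimits.*

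*Proof.* Given an open box, $\Psi$ inverts the sections $A\to A\times I$ and $B\to B\times I$ defined by $r$. It therefore inverts the cobase change $B\to B\sqcup_A(A\times I)$, and then the open box by 2-out-of-3. The monomorphisms inverted by $\Psi$ form a saturated class, so they include the trivial cofibrations. All objects are cofibrant, so Ken Brown's lemma gives the first claim.

Coproducts and pushouts in $\mathrm{cSet}_\infty$ are computed by coproducts and by pushouts of spans of monomorphisms in $\mathrm{cSet}$. The functor $\Psi$ preserves both, a coproduct being the directed union of its finite subcoproducts. Hence it preserves all colimits. ∎

**Definition 2.2.2.** Let $\mathcal X$ be an ∞-topos and $\mathcal X_0$ its category of $0$-truncated objects. A *probe* is a functor $\Phi\colon\mathrm{cSet}\to\mathcal X_0$ preserving finite limits, the initial object, directed unions, and pushouts along monomorphisms. Its *realization* is
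$$|\Phi|(X)=\operatorname*{colim}_{I^n\in\square^{\mathrm{op}}}\Phi(X^{I^n}),$$
with the colimit taken in $\mathcal X$.

**Proposition 2.2.3.** *If $\Phi$ is a probe and $|\Phi|(I)$ is terminal, then $|\Phi|$ induces a functor $\mathrm{cSet}_\infty\to\mathcal X$ preserving colimits and the terminal object. When $\square$ has a connection, $|\Phi|(I)$ is terminal for every probe.*

*Proof.* The inclusion $\mathcal X_0\to\mathcal X$ preserves the initial object, directed unions, and pushouts along monomorphisms. Indeed, present $\mathcal X$ as a left exact localization of a presheaf ∞-category. These colimits of $0$-truncated presheaves are $0$-truncated, and the localization preserves $0$-truncated objects. It follows that $|\Phi|$ preserves these colimits too.

The category $\square^{\mathrm{op}}$ has finite coproducts, so it is sifted, and $|\Phi|$ preserves finite products. If $|\Phi|(I)$ is terminal, Lemma 2.2.1 now applies.

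A map $I^n\to I$ is a global element of $I^{I^n}$, so it gives a global element of $\Phi(I^{I^n})$. In the colimit we get a map from the contractible space $\operatorname{colim}_{\square^{\mathrm{op}}}\square(I^n,I)$ to the space of global elements of $|\Phi|(I)$. Thus the elements $0$ and $1$ are homotopic. Given a connection, the identity $(-)\wedge1$ of $|\Phi|(I)$ is then homotopic to the constant map $(-)\wedge0$. ∎

## 3 De Morgan and Kleene cubical sets

In this section $\square$ is the De Morgan or the Kleene cube category. Sections 3.1 to 3.3 construct a family of objects of $\overline\square$ from graphs. Section 3.4 uses them to define a probe, and Section 3.5 defines the cubical set to which we apply it. We prove the main theorem in Section 3.6.

### 3.1 Graphs as retracts of cubes

An *involutive poset* is a finite poset with an order-reversing involution $a\mapsto a^*$. Morphisms are monotone maps commuting with the involutions.

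**Proposition 3.1.1** ([CF77; CF79]). *Finite De Morgan algebras are dual to involutive posets. Surjections correspond to order embeddings. Kleene algebras correspond to the posets in which every $a$ is comparable with $a^*$.* ∎

We thus regard $\overline\square$ as a full subcategory of involutive posets. The cube $I^0$ is the one-point poset, so every object of $\overline\square$ has an element fixed by the involution. The next lemma is a form of the criterion for projectivity in [BC14].

**Lemma 3.1.2.** *Let $c$ be an involutive poset that is a lattice. Suppose that every $a$ is comparable with $a^*$, and that every $a$ with $a\le a^*$ lies below a fixed element. Then $c\in\overline\square$.*

*Proof.* The dual of $c$ is a finite Kleene algebra, so $c$ embeds in a cube $d$. We extend the identity of $c$ to a morphism $d\to c$, one orbit of the involution at a time. Suppose $f$ is defined on $d'\subseteq d$ and $y\notin d'$. Exchanging $y$ and $y^*$ if necessary, assume $y^*\not<y$. Put
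$$a=\bigvee\{f(x)\mid x\in d',\ x\le y\}.$$
If $y\le y^*$, then $x\le x'^*$ for all $x,x'\le y$, and so $a\le a^*$.

If $y\ne y^*$, set $f(y)=a$ and $f(y^*)=a^*$. This is monotone by the definition of $a$ and the preceding observation. If $y=y^*$, let $f(y)$ be a fixed element above $a$. For $x\ge y$ in $d'$ we have $f(x)^*\le a\le f(y)$, whence $f(y)\le f(x)$. ∎

**Definition 3.1.3.** A *graph* will be a finite nonempty directed graph $\gamma$ with no undirected cycles of length at most $4$, together with a function $\theta$ from vertices to $\mathbb Z/4$ that increases by $1$ along each edge. Morphisms preserve edges and $\theta$.

Let $\tilde\gamma$ consist of two disjoint copies of $\gamma$, with $\theta$ replaced by $\theta+2$ on the second. The involutive poset $c(\gamma)$ has:

- a least element $\bot$ and a greatest element $\top=\bot^*$;
- a fixed element $v$ for each vertex of $\tilde\gamma$;
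- elements $e^-$ and $e^+=(e^-)^*$ for each edge of $\tilde\gamma$.

The order is generated by $e^-<v<e^+$ for $v$ an endpoint of $e$. Elements other than $\bot,\top$ are called *inner*. We obtain $c^+(\gamma)$ from $c(\gamma)$ by adding a chain $z^-<z<z^+$ between $\bot$ and $\top$, reversed by the involution and incomparable with the other inner elements.

Both constructions are functorial in $\gamma$. Exchanging the two copies gives a natural automorphism $\sigma$ of $c(\gamma)$.

**Lemma 3.1.4.** *The posets $c(\gamma)$ and $c^+(\gamma)$ belong to $\overline\square$.*

*Proof.* In Lemma 3.1.2, only the existence of binary joins needs checking. Two incomparable elements have $\top$ as their only upper bound unless each is a vertex or of the form $e^-$. Regard these as closed cells of $\tilde\gamma$. Such a cell lies below $e^+$ exactly when it meets $e$.

If the two cells meet, they are edges with a unique common vertex $v$. Every edge meeting both contains $v$, as there are no triangles, so $v$ is the join. If they are disjoint, at most one edge $e$ meets both, as there are no cycles of length at most $4$. The join is then $e^+$ if there is such an edge, and $\top$ otherwise. ∎

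**Definition 3.1.5.** A *flag* of $\gamma$ is a pair $(v,y)$, where $v$ is a vertex of $\tilde\gamma$ and either $y=v$ or $y=e^-$ for an edge $e$ with source $v$. Its *colour* is $\theta(v)$. It determines a retraction $\tau_{v,y}\colon c^+(\gamma)\to c(\gamma)$ sending $z^-,z,z^+$ to $y,v,y^*$.

### 3.2 Colourings and loops

Give the set $\mathbb Z/4\cup\{\bot,\top\}$ the involution that exchanges $\bot$ and $\top$ and fixes $\mathbb Z/4$.

**Definition 3.2.1.** A *colouring* of $d\in\overline\square$ is an involution-preserving function $\chi\colon d\to\mathbb Z/4\cup\{\bot,\top\}$ such that, whenever $a\le b$, one of the following holds:

- $\chi(a)=\bot$ or $\chi(b)=\top$;
- both values lie in $\mathbb Z/4$, and $\chi(b)-\chi(a)\in\{-1,0,1\}$.

Colourings restrict along morphisms. Write $\chi+2$ for the colouring obtained by adding $2$ to the values in $\mathbb Z/4$, and put $[\chi]=\{\chi,\chi+2\}$. Fixed elements have values in $\mathbb Z/4$, so $\chi+2\ne\chi$.

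The function $\theta$ extends to a colouring of $c(\gamma)$ that preserves $\bot,\top$ and gives $e^\pm$ the value at the source of $e$. It satisfies $\theta\sigma=\theta+2$.

**Definition 3.2.2.** Let $f$ be a colouring of $d$, or a morphism from $d$ to $c(\gamma)$ or $c^+(\gamma)$. A *loop of $f$* is a cyclic sequence in $d$ whose consecutive terms are comparable and none of whose terms is sent to $\bot$ or $\top$.

The *winding number* of a loop of a colouring is one quarter of the sum of its successive colour differences, read as integers in $\{-1,0,1\}$. It is the same for $\chi$ and $\chi+2$.

A loop of $f\colon d\to c(\gamma)$ also has a *class* in $H_1(\gamma;\mathbb Z)$. Send $v$ to $v$ and $e^\pm$ to the source of $e$, identifying the two copies of $\gamma$. Comparable inner elements are sent to vertices joined by a walk of length at most $2$ whose signed length is their colour difference. Any two walks of length at most $2$ with the same ends are homotopic. Concatenating these walks therefore gives a well-defined class, natural in $\gamma$ and unchanged by $\sigma$. Its signed length is four times the winding number for $\theta f$.

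### 3.3 A tree of graphs

**Notation 3.3.1.** Let $P=\mathbb N\times\{0,1\}$, ordered by $(n,j)<(n',j')$ if and only if $n>n'$. Each element has finitely many elements above it. Choose distinct primes $\pi_q>7$ for $q\in P$, all congruent to $1$ modulo $3$.

A *kind* is a pair $k=(p,m)\in P\times\mathbb N$. Its *label* is $p$, and its *weight* is
$$w(k)=7^m\prod_{q\ge p}\pi_q .$$
Thus $w(k)\equiv1\pmod 3$, and $\pi_q$ divides $w(k)$ exactly when $p\le q$. For $p=(n,j)$, the *children* of $k$ are
$$k0=((n+1,0),m+1),\qquad k1=((n+1,1),m+1),\qquad k2=(p,m+1).$$
A *node* of $k$ is a finite word $t$ in the letters $0,1,2$. Iteration gives it a kind $kt$, and so a label. Labels weakly decrease as words are extended. The nodes with the same label as $k$ are the words $2^s=2\cdots2$ for $s\ge0$, which we call the *spine*.

**Definition 3.3.2.** The graph $\gamma_k$ consists of two directed cycles $\mathsf a,\mathsf b$ of length $4w(k)$ sharing a single vertex, at which $\theta=0$. Put $c_k=c(\gamma_k)$. For $j\in\{0,1,2\}$ and $L=w(kj)/w(k)$, define $\iota_j\colon\gamma_{kj}\to\gamma_k$ by
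$$\mathsf a\mapsto\mathsf b^{j}\mathsf a^{L-j},\qquad \mathsf b\mapsto\mathsf b^{j+3}\mathsf a^{L-j-3}.$$
Here $L$ is a positive multiple of $7$ with $L\equiv1\pmod3$. Composition gives $\iota_t\colon\gamma_{kt}\to\gamma_k$ for every node $t$. We use the same name for the induced map $c_{kt}\to c_k$.

Write $(\alpha,\beta)$ for the class $(\alpha-\beta)\mathsf a+\beta\mathsf b\in H_1(\gamma_k)$. Its winding number is $\alpha w(k)$. Call it *essential* if $3\nmid\alpha$.

**Lemma 3.3.3.** *Every essential class $\xi\in H_1(\gamma_k)$ can be assigned a node $\mathrm{ad}(\xi)$ of $k$, its* address*, in such a way that:*

- *(a) $\xi$ lies in the image of $(\iota_{\mathrm{ad}(\xi)})_*$;*
- *(b) $(\iota_t)_*\xi'$ is essential exactly when $\xi'$ is, and its address is then $t\,\mathrm{ad}(\xi')$.*

*Proof.* We have $(\iota_j)_*(\alpha,\beta)=(L\alpha,\,j\alpha+3\beta)$. This map is injective, and it preserves and reflects essentiality. Any $(\alpha',\beta')$ in its image satisfies $\beta'\equiv j\alpha'\pmod3$. So an essential class can be written as $(\iota_j)_*\xi'$ for at most one pair $(j,\xi')$.

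Define its address to be $j\,\mathrm{ad}(\xi')$ if there is such a pair, and the empty word otherwise. The recursion terminates because $|\alpha|$ decreases. ∎

### 3.4 The probe

An *antichain* of $k$ is a finite nonempty list $\mathbf t=(t_1,\dots,t_r)$ of nodes, none a prefix of another. The maps $\iota_{t_i}$ combine to give
$$\iota_{\mathbf t}\colon c(\gamma_{kt_1}\sqcup\dots\sqcup\gamma_{kt_r})\to c_k .$$
Write $t\wedge t'$ for the longest common prefix of two nodes. Antichains $\mathbf t,\mathbf t'$ of the same length are *similar* if, for all $i,j$, the nodes $t_i,t'_i$ have the same kind and the nodes $t_i\wedge t_j,\ t_i'\wedge t_j'$ have the same label. In this case $\iota_{\mathbf t}$ and $\iota_{\mathbf t'}$ are parallel.

**Definition 3.4.1.** For a cubical set $X$, let $\Phi_k(X)$ be the set of $x\in X(c_k)$ such that:

- (a) $x\sigma=x$;
- (b) $x\tau_{v,y}=x\tau_{v',y'}$ for all flags $(v,y),(v',y')$ of the same colour;
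- (c) $x\iota_{\mathbf t}=x\iota_{\mathbf t'}$ for all similar antichains $\mathbf t,\mathbf t'$.

The map $\iota_t$ commutes with $\sigma$ and sends flags to flags of the same colour. Prefixing by $t$ preserves similarity. So restriction along $\iota_t$ maps $\Phi_k(X)$ to $\Phi_{kt}(X)$. By (c) for antichains of length one, this restriction depends only on the kind $kt$. For $p\in P$, put
$$\Phi_p(X)=\operatorname*{colim}_m\Phi_{(p,m)}(X),$$
with transition maps given by restriction along $\iota_2$.

For $p'\le p$, restriction to a node with label $p'$ induces a map $\Phi_p(X)\to\Phi_{p'}(X)$. It is well defined because $2t$ and $t2$ have the same kind. It is independent of the node, since any two nodes with the same label acquire the same kind after we append enough copies of $2$ to one of them. Hence $p\mapsto\Phi_p(X)$ is a presheaf $\Phi(X)$ on $P$.

Let $\mathsf T$ be the set $P$ with the downward closed subsets as open sets, and let $\mathcal X$ be the ∞-topos of sheaves of spaces on $\mathsf T$. We impose descent for covering sieves only and do not hypercomplete. Then $\mathcal X_0$ is the category of sheaves of sets on $\mathsf T$, which is $\mathrm{PSh}(P)$.

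**Proposition 3.4.2.** *The functor $\Phi\colon\mathrm{cSet}\to\mathcal X_0$ is a probe.*

*Proof.* It suffices to treat each $\Phi_p$. Each $\Phi_k$ preserves limits, the initial object and directed unions, so the sequential colimit $\Phi_p$ preserves finite limits, the initial object and directed unions.

Let $B'=B\sqcup_AA'$ with $A\rightarrowtail B$. The map $B\to B'$ restricts levelwise to a bijection $B\setminus A\to B'\setminus A'$. We must show that it induces a bijection
$$\Phi_p(B)\setminus\Phi_p(A)\longrightarrow\Phi_p(B')\setminus\Phi_p(A').$$
An element of the right side is represented by some $x\in\Phi_{(p,m)}(B')$ with $x\iota_{2^s}\notin A'$ for all $s$. The left side has the same description. So the map is well defined and injective.

For surjectivity, take such an $x$ and let $\hat x$ be its unique lift to $B$. We check that $\hat x$ satisfies Definition 3.4.1. An equation $xf=xf'$ implies $\hat xf=\hat xf'$ whenever $xf\notin A'$. This gives (a) and (b), because $\sigma$ and the $\tau_{v,y}$ are split epimorphisms. It also gives (c) if some $t_i$ is on the spine, because $x\iota_{t_i}\notin A'$ is then a restriction of $x\iota_{\mathbf t}$.

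Suppose that no $t_i$ is on the spine. Then no $t'_i$ is either. Choose $s$ greater than the lengths of all these nodes, and append the node $2^s$ to both lists. The results are antichains. They are similar, since every new common prefix lies on the spine and so has label $p$. By the previous case, $\hat x$ satisfies (c) for the extended antichains. Restricting that equation gives (c) for $\mathbf t,\mathbf t'$. ∎

By Proposition 2.2.3, we obtain a functor
$$\Psi=|\Phi|\colon\mathrm{cSet}_\infty\to\mathcal X$$
preserving colimits and the terminal object.

### 3.5 A stratified cubical set

Adjoin a least element $-\infty$ to $P$.

**Definition 3.5.1.** For $d\in\overline\square$, let $Z(d)$ be the set of pairs $([\chi],\lambda)$, where $\chi$ is a colouring of $d$ and $\lambda$ assigns an element of $P\cup\{-\infty\}$ to each morphism $f\colon d'\to d$ of $\overline\square$, subject to:

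- (a) $\lambda(ff')\le\lambda(f)$ for composable $f,f'$;
- (b) if $\lambda(f)\le q\in P$, then every loop of $\chi f$ has winding number divisible by $3$ or by $\pi_q$.

Precomposition makes $Z$ a cubical set. For $q\in P$, let $U_q\subseteq Z$ be the subobject defined by $\lambda(\mathrm{id})\le q$. Putting $W_n=U_{(n,0)}\cup U_{(n,1)}$, we have
$$W_0=Z,\qquad U_{(n,0)}\cap U_{(n,1)}=W_{n+1}.\tag{3.1}$$

For $f\colon d\to c_k$, define the *support* of $f$ to be the set of addresses of the essential classes of loops of $f$. Let $\lambda_k(f)$ be the label of the longest common prefix of the support, or $-\infty$ if the support is empty.

**Lemma 3.5.2.** *The pair $\zeta_k=([\theta],\lambda_k)$ belongs to $\Phi_k(Z)$, and $\zeta_k\iota_t=\zeta_{kt}$. These elements thus define a global section $\zeta$ of $\Phi(Z)$.*

*Proof.* The support of $ff'$ is contained in that of $f$, which gives 3.5.1(a). For 3.5.1(b), suppose $\lambda_k(f)\le q$ and consider a loop of $\theta f$, equivalently of $f$. If its class is inessential, its winding number is divisible by $3$. Otherwise its address $t$ has label at most $q$. By Lemma 3.3.3(a), the winding number is then a multiple of $w(kt)$, and so of $\pi_q$. Thus $\zeta_k\in Z(c_k)$.

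By Lemma 3.3.3(b), the support of $\iota_tf$ is obtained from that of $f$ by prefixing $t$. Hence $\zeta_k\iota_t=\zeta_{kt}$.

The component $[\theta]$ satisfies the equations of Definition 3.4.1, since $\theta\sigma=\theta+2$, the colouring $\theta\tau_{v,y}$ depends only on $\theta(v)$, and graph morphisms preserve $\theta$. We check the three equations for $\lambda_k$.

For (a), classes of loops are unchanged by $\sigma$.

For (b), let $f\colon d\to c^+(\gamma_k)$. The loops of $\tau_{v,y}f$ are the loops of $f$. Each is mapped by $f$ entirely into $c_k$ or entirely into the added chain. In the first case its class is independent of the flag, and in the second its class is zero. So the support of $\tau_{v,y}f$ is independent of the flag.

For (c), let $f$ be a map into the common domain of $\iota_{\mathbf t}$ and $\iota_{\mathbf t'}$. Each loop of $f$ lies over a single summand $\gamma_{kt_i}$. Let $S_i$ be the set of addresses of the essential classes so obtained in $H_1(\gamma_{kt_i})$. By Lemma 3.3.3(b), the supports of $\iota_{\mathbf t}f$ and $\iota_{\mathbf t'}f$ are
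$$\bigcup_i t_iS_i\qquad\text{and}\qquad\bigcup_i t'_iS_i .$$
If all $S_i$ are empty, both values of $\lambda_k$ are $-\infty$. If exactly one is nonempty, the values agree because $kt_i=kt'_i$. Otherwise, since $\mathbf t$ is an antichain, the longest common prefix of the first support is the shortest of the nodes $t_i\wedge t_j$ with $i\neq j$ and $S_i,S_j$ nonempty. Its label is the largest of their labels. The same holds for $\mathbf t'$, so the values agree by similarity. ∎

An element of $\Phi_k(Z^{I^n})$ has an underlying pair $[\chi]$ of colourings of $c_k\times I^n$, the product being taken in $\overline\square$. By 3.4.1(a), exactly one of the equations
$$\chi\circ(\sigma\times I^n)=\chi,\qquad\chi\circ(\sigma\times I^n)=\chi+2$$
holds. Call the element *even* or *odd* accordingly. Parity is preserved by restriction along the $\iota_t$ and along maps of cubes. It therefore defines a map
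$$\Psi(Z)\to1\sqcup1$$
in $\mathcal X$. Every object over $\Psi(Z)$ splits into an even and an odd part, and this splitting commutes with colimits. The section $\zeta\colon1\to\Phi(Z)\to\Psi(Z)$ is odd.

Write $h_q\in\mathcal X$ for the subterminal object represented by the open set ${\downarrow}q=\{p\mid p\le q\}$.

**Lemma 3.5.3.** *The odd part of $\Psi(U_q)$ admits a map to $h_q$.*

*Proof.* The objects admitting a map to a given subterminal object are closed under colimits. So it suffices to show that if $k=(p,m)$ and $\Phi_k(U_q^{I^n})$ has an odd element, then $p\le q$. Restricting to a vertex of $I^n$, we may assume $n=0$. Let $\chi$ be an underlying colouring of $c_k$.

For flags of the same colour, 3.4.1(b) gives $[\chi\tau_{v,y}]=[\chi\tau_{v',y'}]$. These two colourings agree on $c_k$, so they are equal. Evaluating at $z^-$ gives $\chi(y)=\chi(y')$. Every colour occurs at a vertex, and vertices are fixed elements. Hence there is a function $\varphi\colon\mathbb Z/4\to\mathbb Z/4$ with $\chi=\varphi\theta$ on all vertices and all elements $e^-$.

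Put $\delta_i=\varphi(i+1)-\varphi(i)$. Since $e^-$ lies below the target of $e$, we have $\delta_i\in\{-1,0,1\}$. Oddness gives $\varphi(i+2)=\varphi(i)+2$, that is, $\delta_i+\delta_{i+1}=2$ in $\mathbb Z/4$. So the $\delta_i$ are all $1$ or all $-1$.

The sequence $v_0,e_0^-,v_1,e_1^-,\ldots$ around $\mathsf a$ is therefore a loop of $\chi$ with winding number $\pm w(k)$. This number is not divisible by $3$. By 3.5.1(b) it is divisible by $\pi_q$, and so $p\le q$. ∎

### 3.6 An infinite suspension

We need one fact about $\mathcal X$, which goes back to [DHI04, Appendix A]. Write $P_n=\{(n',j)\mid n'\ge n\}$.

**Lemma 3.6.1.** *There is an object $F\in\mathcal X$ whose space of global sections is the discrete set $\mathbb Z$, and for which the space of maps $\operatorname{colim}_{q\in P}h_q\to F$ is contractible.*

*Proof.* The open sets of $\mathsf T$ are $\emptyset$, the ${\downarrow}q$, and the $P_n$. The only covering sieves that are not maximal are the empty sieve on $\emptyset$ and the sieves generated by
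$$P_n={\downarrow}(n,0)\cup{\downarrow}(n,1),$$
where the intersection is $P_{n+1}$. Let $F(P_n)=K(\mathbb Z,n)$, let $F$ be contractible on the other open sets, and let the square for this cover exhibit $K(\mathbb Z,n)\simeq\Omega K(\mathbb Z,n+1)$.

For a strict model, apply the Dold–Kan correspondence to short exact sequences of chain complexes $\mathbb Z[n]\to D_n\to\mathbb Z[n+1]$ with $D_n$ acyclic, placing $D_n$ at ${\downarrow}(n,0)$ and $0$ at ${\downarrow}(n,1)$.

Then $F$ is a sheaf with $F(P_0)=\mathbb Z$, and the mapping space in question is $\lim_qF({\downarrow}q)\simeq1$. ∎

**Theorem 3.6.2.** *For the De Morgan and the Kleene cubes, there are pointed objects $C_0,C_1,\ldots$ of $\mathrm{cSet}_\infty$ such that $C_n\simeq\Sigma C_{n+1}$ for all $n$ and $C_0$ is not contractible.*

*Proof.* Working in $\mathrm{cSet}_\infty$, put $Y_n=\operatorname{colim}_{q\in P_n}U_q$, and let $C_n$ be the cofibre of the canonical map $Y_n\to W_n$.

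The nerve of $P_n$ is the union of the nerves of ${\downarrow}(n,0)$ and ${\downarrow}(n,1)$, which meet in the nerve of $P_{n+1}$. Decomposing the colimit accordingly [Lur09, Proposition 4.4.2.2] gives the first of the pushouts
$$Y_n\simeq U_{(n,0)}\sqcup_{Y_{n+1}}U_{(n,1)},\qquad W_n\simeq U_{(n,0)}\sqcup_{W_{n+1}}U_{(n,1)}.$$
The second is a pushout of monomorphisms by (3.1). The canonical map from the first square to the second is an equivalence at the corners $U_{(n,j)}$. Taking cofibres gives $C_n\simeq1\sqcup_{C_{n+1}}1=\Sigma C_{n+1}$.

Let $\kappa\colon\Psi(Z)\to F$ be constant at the global section $0\in\mathbb Z$ on the even part, and constant at $1\in\mathbb Z$ on the odd part. Then $\kappa\zeta=1$.

We claim that the restriction of $\kappa$ to $\Psi(Y_0)=\operatorname{colim}_q\Psi(U_q)$ is homotopic to the constant map at $0$. On the even part this is the definition. The maps of Lemma 3.5.3 are automatically natural in $q$, their targets being subterminal. So the odd part maps to $\operatorname{colim}_qh_q$, on which the two constant maps are homotopic by Lemma 3.6.1. This proves the claim.

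Consequently $\kappa$ extends to a map
$$\Psi(C_0)\simeq\Psi(Z)\sqcup_{\Psi(Y_0)}1\longrightarrow F$$
sending the base point to $0$ and the image of $\zeta$ to $1$. Hence $\Psi(C_0)$ has two non-homotopic global sections. Since $\Psi$ preserves the terminal object, $C_0$ is not contractible. ∎

**Corollary 3.6.3.** *The De Morgan and Kleene models of type theory, with all monomorphisms as cofibrations, contain a closed type $C$ for which*
$$\Big(\prod_{n:\mathbb N}\mathsf{isContr}\,\|C\|_n\Big)\times\neg\,\mathsf{isContr}\,C$$
*is inhabited. In particular, they refute Whitehead's principle.*

*Proof.* Let $C$ be a fibrant cubical set representing $C_0$. Path types are interpreted by path objects, so a closed $n$-type $A$ is an $n$-truncated object of $\mathrm{cSet}_\infty$. Since $C\simeq\Sigma^{n+1}C_{n+1}$, the fibres of $\mathrm{Map}(C,A)\to\mathrm{Map}(1,A)$ are $(n+1)$-fold loop spaces of $n$-truncated spaces, and so are contractible.

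In particular, the unit $C\to\|C\|_n$ is homotopic to a constant map. By the elimination rule for truncations, $\|C\|_n$ is contractible. As $\mathbb N$ is interpreted by the constant presheaf, the first factor is inhabited.

The cubical set $\mathsf{isContr}\,C$ has no global element by Theorem 3.6.2. Every cube has a vertex, so it is empty. ∎

**Corollary 3.6.4.** *Every colimit-preserving functor from $\mathrm{cSet}_\infty$ to a hypercomplete ∞-topos inverts the non-invertible map $C_0\to1$. Hence $\mathrm{cSet}_\infty$ is not a hypercomplete ∞-topos, and no family of left Quillen functors from $\mathrm{cSet}$ to the Kan–Quillen model structure jointly reflects weak equivalences.*

*Proof.* For such a functor $E$, the object $E(C_0)$ is an $n$-fold suspension of a pointed object in the slice over $E(1)$, for every $n$. So $E(C_0)\to E(1)$ is ∞-connective, and hence invertible. ∎

## 4 Eilenberg–Zilber cube categories

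Now let $\square$ be the cartesian cubes, the cartesian cubes with reversal, or the Boolean cubes. In the first two cases $\overline\square\simeq\square$, with degree given by dimension. In the third, $\overline\square$ is the category of nonempty finite sets, with degree given by cardinality.

In each case $\overline\square$ is an Eilenberg–Zilber category [Cam23, §8]. In particular, every element of a cubical set can be written as $xs$ with $s$ a split epimorphism and $x$ nondegenerate, uniquely up to unique isomorphism.

### 4.1 Orbits

Let $c\in\overline\square$, let $G\le\mathrm{Aut}(c)$, and let $Q=c/G$ be the quotient in $\mathrm{cSet}$. The functor $\mathrm{Hom}(Q,X)=X(c)^G$ is a probe valued in sets. It preserves pushouts along monomorphisms because the complement of a sub-$G$-set is a sub-$G$-set. Its realization is
$$\Gamma_Q(X)=\operatorname*{colim}_{I^n\in\square^{\mathrm{op}}}\mathrm{Hom}(Q\times I^n,X).$$

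**Definition 4.1.1.** In the Boolean case, every quotient $c/G$ is called an *orbit*. In the other two cases, $I^S/G$ is an *orbit* if no coordinate projection $I^S\to I$ is $G$-invariant.

**Lemma 4.1.2.** *Every quotient $c/G$ is weakly equivalent to an orbit. For an orbit $Q$, the space $\Gamma_Q(I)$ is contractible.*

*Proof.* The Boolean case follows from Proposition 2.2.3. In the other cases $G$ acts on $I^S$ by permuting, and possibly reversing, coordinates. If $S_0\subseteq S$ is the set of invariant coordinates, then $I^S/G\cong I^{S_0}\times(I^{S\setminus S_0}/G)$. The second factor is an orbit, and the projection onto it is a weak equivalence.

A map $I^S\times I^n\to I$ is a constant or a possibly reversed coordinate. When $I^S/G$ is an orbit, such a map is $G$-invariant exactly if it factors through $I^n$. So $\Gamma_Q(I)=\operatorname{colim}_{\square^{\mathrm{op}}}\square(I^n,I)\simeq1$. ∎

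**Lemma 4.1.3.** *Let $Q$ be a cubical set, and let $D\colon K\to\square$ be a diagram on a small category with contractible nerve. If the space-valued functor $\Gamma=\operatorname{colim}_{K^{\mathrm{op}}}\mathrm{Hom}(Q\times D,-)$ inverts weak equivalences, then $\Gamma\simeq\mathrm{Map}(Q,-)$ under $\mathrm{Hom}(Q,-)$.*

*Proof.* The projections $Q\times D\to Q$ induce a map $\mathrm{Hom}(Q,-)\to\Gamma$. Let $E$ be a space-valued functor on $\mathrm{cSet}$ inverting weak equivalences. By the Yoneda lemma, the induced map on spaces of natural transformations into $E$ is
$$\lim_KE(Q\times D)\to\lim_KE(Q)\simeq E(Q),$$
which is an equivalence. So $\Gamma$ is the reflection of $\mathrm{Hom}(Q,-)$ into such functors. By the Yoneda lemma for $\mathrm{cSet}_\infty$, so is $\mathrm{Map}(Q,-)$. ∎

**Theorem 4.1.4.** *For the cartesian cubes, the cartesian cubes with reversal, and the Boolean cubes, $\mathrm{cSet}_\infty$ is the ∞-topos of presheaves on its full subcategory of orbits.*

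*Proof.* A cocomplete ∞-category is the ∞-category of presheaves on a small full subcategory if that subcategory generates it under colimits and each of its objects corepresents a colimit-preserving functor [Lur09, Corollary 5.1.6.11].

For an orbit $Q$, Lemma 4.1.2 and Proposition 2.2.3 show that $\Gamma_Q$ induces a colimit-preserving functor on $\mathrm{cSet}_\infty$. By Lemma 4.1.3, this functor is $\mathrm{Map}(Q,-)$.

For generation, let $\mathrm{sk}_nX$ be the subobject of $X$ generated by the elements of degree at most $n$. Choose representatives $x\in X(c_x)$ of the isomorphism classes of nondegenerate elements of degree $n$, with stabilizers $G_x$. Uniqueness of Eilenberg–Zilber decompositions shows that $\mathrm{sk}_{n-1}X\to\mathrm{sk}_nX$ is a cobase change of the monomorphism
$$\coprod_x\mathrm{sk}_{n-1}(c_x/G_x)\rightarrowtail\coprod_xc_x/G_x .$$
By induction on $n$ and Lemma 4.1.2, the $n$-skeleton of every cubical set lies in the closure of the orbits under colimits in $\mathrm{cSet}_\infty$. Hence so does $X=\bigcup_n\mathrm{sk}_nX$. ∎

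In particular, these three ∞-toposes are hypercomplete. The proof also shows that a map $f$ between arbitrary cubical sets is a weak equivalence exactly when $\Gamma_Q(f)$ is an equivalence for every orbit $Q$. No fibrant replacement is needed.

### 4.2 Cartesian cubical sets

**Definition 4.2.1.** An object of $\mathbf{Perm}$ is a pair $(S,G)$ of a finite set and a group of permutations of it with $S^G=\emptyset$. A morphism $(S,G)\to(T,H)$ is an orbit $fH$ of partial functions $f\colon T\rightharpoonup S$ such that $Gf\subseteq fH$. Composition is induced by composition of partial functions.

A partial function $f$ gives a map $I^S\to I^T$ whose coordinate at $t$ is the coordinate $f(t)$ if this is defined, and $0$ otherwise. Passing to quotients yields a functor $\mathbf{Perm}\to\mathrm{cSet}$ sending $(S,G)$ to $I^S/G$. Its values are exactly the orbits.

**Theorem 4.2.2.** *The model structure on cartesian cubical sets is connected by a zigzag of Quillen equivalences to the projective model structure on simplicial presheaves over $\mathbf{Perm}$.*

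*Proof.* Combinatorial model categories presenting equivalent ∞-categories are connected by such a zigzag [Dug01; Lur09, Remark A.3.7.7]. By Theorem 4.1.4, it remains to show that $\mathbf{Perm}\to\mathrm{cSet}_\infty$ is fully faithful.

The category $\square^{\mathrm{op}}$ is equivalent to that of finite sets with two distinct base points. So the simplicial set $\Delta^1$ with its endpoints defines a diagram $D\colon\Delta\to\square$ with $\square(D,I)=\Delta^1$. For an orbit $Q=I^S/G$, consider the functor $\Gamma(X)=\mathrm{Hom}(Q\times D,X)$ to simplicial sets. It is a probe in each degree, and
$$\Gamma(I)=(\Delta^1\sqcup S)^G=\Delta^1 .$$
By Lemma 2.2.1 it sends weak equivalences to weak homotopy equivalences. Lemma 4.1.3 then gives
$$\mathrm{Map}(I^S/G,\,I^T/H)\simeq\Gamma(I^T/H)=\big((\Delta^1\sqcup S)^T/H\big)^G .$$

The deformation retraction of $\Delta^1$ onto $0$ induces a $(G\times H)$-equivariant deformation retraction of $(\Delta^1\sqcup S)^T$ onto $(\{0\}\sqcup S)^T$, the discrete set of partial functions $T\rightharpoonup S$. It passes to $H$-orbits and then to $G$-fixed points. So the map from $\mathbf{Perm}((S,G),(T,H))$ to the mapping space is an equivalence. ∎

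**Example 4.2.3.** Representable presheaves on an ordinary category are $0$-truncated. Thus every quotient of a cartesian cube by a group of symmetries is, up to weak equivalence, a *set* in the sense of homotopy type theory. For the square modulo the exchange of its axes, there are six orbits of partial functions, of which two are invariant. This quotient therefore has exactly two homotopy classes of self-maps, the identity and the constant map. This recovers its non-contractibility [Coq18].

## 5 Related work and unanswered questions

### 5.1 Invariants of cubical models

Our starting point is the use in [CS25b, §4.2] of a functor that preserves only pushouts along monomorphisms and colimits of chains. That article announces a wider study of exponentiation by quotients of cubes; see also [Cav24]. The idea of using these quotients as homotopy invariants belongs to that work and to [Sat18; Coq18]. Section 4 adds that they are complete invariants, and computes the resulting ∞-category. Its argument follows the pattern of Elmendorf's theorem [Elm83].

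The realization of a probe is a form of the singular functor of Morel and Voevodsky [MV99]. The diagram $D$ in Theorem 4.2.2 is Barton's description of triangulation, which is used together with the skeletal induction in [ACCRS26].

In Section 3, the space $\mathsf T$ and its failure of hyperdescent are taken from [DHI04]. Winding numbers of finite posets appear in the appendix of [CS25a], as an obstruction to Reedy-style decompositions of cubes with two connections. Here they are combined with a free involution, so that they survive as homotopy invariants.

### 5.2 Other cubes and cofibrations

We have not treated cube categories without diagonals, nor the Dedekind cubes. The parity argument of Section 3.5 needs the reversal.

Our results concern models in which all monomorphisms are cofibrations. Classically, this includes the models defined using levelwise complemented monomorphisms. So no argument compatible with classical logic can validate Whitehead's principle in the De Morgan or Kleene versions of those models.

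The original model of [CCHM18] uses a smaller class of cofibrations, classified by the face lattice. Our proof that $C_0$ is an infinite suspension uses that the unions in (3.1) are homotopy pushouts, and does not apply there. We do not know whether Whitehead's principle holds in that model. Its trivial cofibrations are not generated by a set [CS25b, §4.1], so an analogue of Lemma 2.2.1 adapted to it would call for the algebraic saturation theorems of [CS25b].

## References

[ABCHFL21] C. Angiuli, G. Brunerie, T. Coquand, R. Harper, K.-B. Hou (Favonia), D. R. Licata. Syntax and models of Cartesian cubical type theory. *Math. Struct. Comput. Sci.* 31 (2021).

[ACCRS26] S. Awodey, E. Cavallo, T. Coquand, E. Riehl, C. Sattler. The equivariant model structure on cartesian cubical sets. *Adv. Math.* 495 (2026), 110965.

[Awo23] S. Awodey. Cartesian cubical model categories. arXiv:2305.00893.

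[BC14] S. Bova, L. Cabrer. Unification and projectivity in De Morgan and Kleene algebras. *Order* 31 (2014).

[BM17] U. Buchholtz, E. Morehouse. Varieties of cubical sets. arXiv:1701.08189.

[Cam23] T. Campion. Cubical sites as Eilenberg–Zilber categories. arXiv:2303.06206.

[Cav24] E. Cavallo. Why some cubical models don't present spaces. HoTTEST talk on joint work with C. Sattler, March 2024.

[CCHM18] C. Cohen, T. Coquand, S. Huber, A. Mörtberg. Cubical type theory: a constructive interpretation of the univalence axiom. *TYPES 2015*, LIPIcs 69 (2018).

[CF77] W. H. Cornish, P. R. Fowler. Coproducts of De Morgan algebras. *Bull. Austral. Math. Soc.* 16 (1977).

[CF79] W. H. Cornish, P. R. Fowler. Coproducts of Kleene algebras. *J. Austral. Math. Soc.* 27 (1979).

[CMS20] E. Cavallo, A. Mörtberg, A. W. Swan. Unifying cubical models of univalent type theory. *CSL 2020*.

[Coq18] T. Coquand. Trivial cofibration-fibration factorization with one application. Note describing an argument of C. Sattler, 2018.

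[CS25a] E. Cavallo, C. Sattler. Relative elegance and Cartesian cubes with one connection. *Canad. J. Math.* (2025). arXiv:2211.14801.

[CS25b] E. Cavallo, C. Sattler. The algebraic small object argument as a saturation. arXiv:2506.02759.

[DHI04] D. Dugger, S. Hollander, D. C. Isaksen. Hypercovers and simplicial presheaves. *Math. Proc. Cambridge Philos. Soc.* 136 (2004).

[Dug01] D. Dugger. Combinatorial model categories have presentations. *Adv. Math.* 164 (2001).

[Elm83] A. D. Elmendorf. Systems of fixed point sets. *Trans. Amer. Math. Soc.* 277 (1983).

[GS17] N. Gambino, C. Sattler. The Frobenius condition, right properness, and uniform fibrations. *J. Pure Appl. Algebra* 221 (2017).

[LOPS18] D. R. Licata, I. Orton, A. M. Pitts, B. Spitters. Internal universes in models of homotopy type theory. *FSCD 2018*.

[Lur09] J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.

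[MV99] F. Morel, V. Voevodsky. $\mathbb A^1$-homotopy theory of schemes. *Publ. Math. IHÉS* 90 (1999).

[OP18] I. Orton, A. M. Pitts. Axioms for modelling cubical type theory in a topos. *Log. Methods Comput. Sci.* 14 (2018).

[Sat17] C. Sattler. The equivalence extension property and model structures. arXiv:1704.06911.

[Sat18] C. Sattler. Do cubical models of type theory also model homotopy types? Talk, Hausdorff Institute, 2018.

[UF13] The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study, 2013.
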